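# A short proof of the co-elementary chain theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bankston proved that the projections from an inverse limit of co-elementary maps between compacta are co-elementary. The known proofs use either a logic for Banach spaces or a hierarchy of maps between compacta. We give a short proof that uses neither. After one ultracopower, the function ring of the inverse limit is a directed union of elementary subrings, in the ordinary first-order sense. The same method proves Bankston's sharp Löwenheim–Skolem theorem.

## 1. Introduction

A *compactum* is a nonempty compact Hausdorff space. Let $D$ be an ultrafilter on a discrete set $I$. The *ultracopower* $X_D$ of a compactum $X$ is the fibre of $\beta(X\times I)\to\beta I$ over $D$, that is,

$$X_D=\bigcap_{J\in D}\overline{X\times J}\ \subseteq\ \beta(X\times I).$$

The first projection induces a continuous surjection $p_X:X_D\to X$. A map $f:X\to Y$ is *co-elementary* if there are ultrafilters $D,E$ and a homeomorphism $h:X_E\to Y_D$ with $p_Yh=fp_X$. Such an $f$ is automatically a continuous surjection.

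The central result of [1] is its Theorem 4.2, extended to directed systems in its Remark 4.3. The analogues of Robinson's and Lindström's tests in [1] both rest on it.

**Theorem A (Bankston).** *Let $X$ be the limit of an inverse system of compacta $(X_\lambda)_{\lambda\in\Lambda}$ over a directed set, with co-elementary bonding maps. Then every projection $X\to X_\lambda$ is co-elementary. When $\Lambda=\omega$, it suffices that the maps $X_{n+1}\to X_n$ be co-elementary.*

### Previous proofs

There are two known routes.

1. **Logic for Banach spaces.** The proof outlined in [1] dualizes the elementary chain theorem and the ultrapower theorem of Henson's positive bounded logic [7]. Today one would use continuous logic [3], whose ultrapower theorem is proved in [6, Appendix C]. This route is quick to cite, but the two cited theorems together contain Theorem A. A full proof must set up the new logic and establish its perturbation lemma, Łoś theorem, chain theorem and ultrapower theorem.

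2. **The hierarchy of maps.** In [2, §§2–3], Bankston gave two proofs without Banach model theory, answering the last question of [1]. Both introduce maps of level $\ge\alpha$ and prove closure properties for each level. Both use an infinite ladder of ultracopowers to show that maps of level $\ge\omega$ are co-elementary. Inverse limits are then treated by a further induction on levels. Bankston remarks in [2, §2] that "there is no simple elegant proof that we know of."

### What is new

We reduce Theorem A directly to classical theorems about discrete structures. The proof needs no second logic, hierarchy, ladder or lattice bases, and it uses no result of [1] or [2]. Beyond the classical theorems, its only induction is the few lines of Lemma 1.

There are two ingredients. First, a countable ultracoproduct of co-elementary maps induces an ordinary elementary embedding of function rings (Lemma 2). Second, the function ring of an ultracopower of $\varprojlim X_\lambda$ is exactly the union of such rings, provided they are indexed by *sequences* in $\Lambda$.

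Along the way we obtain a criterion. Throughout, $U$ is a fixed nonprincipal ultrafilter on $\omega$, and $C(X)$ is the ring of continuous real functions on $X$.

**Theorem B.** *A continuous surjection $X\to Y$ of compacta is co-elementary if and only if the induced embedding of rings $C(Y_U)\to C(X_U)$ is elementary.*

The hull used below is the familiar nonstandard hull of Luxemburg. The idea of treating saturated metric structures as discrete ones, in order to apply the classical ultrapower theorem, appears in Goldbring and Keisler [6, Appendix C], who credit it to Hanson. Lemmas 1 and 3 adapt that idea, and Theorem B could also be derived from their method using continuous logic. The direct proof of Lemma 2 and the resulting proof of Theorem A are, to my knowledge, new.

The introduction of [1] singles out one other application of Banach techniques, its Theorem 3.1. We reprove that in Section 4.

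## 2. Preliminaries

### Classical results used

All model theory is ordinary first-order model theory in the language of unital rings. We write $\prod_DR_i$ and $R^D$ for ordinary ultraproducts and ultrapowers, and identify $R$ with the diagonal in $R^D$. We use the following textbook theorems [4].

- **Łoś.** A formula holds in $\prod_DR_i$ if and only if it holds in $D$-almost every factor. Hence $R\prec R^D$, and ultraproducts of elementary embeddings are elementary.
- **Saturation.** Every ultraproduct $S=\prod_US_n$ is $\omega$-saturated. This means that if finite tuples $a$ in a ring $R$ and $b$ in $S$ have the same type, then for each $c\in R$ there is $d\in S$ such that $(a,c)$ and $(b,d)$ have the same type.
- **Tarski–Vaught.** The union of a family of rings directed under $\prec$ is an elementary extension of each member. (The proof is the same as for chains. Induct on formulas, noting that a witness in the union lies in some larger member.)
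- **Keisler–Shelah** [8]. If $R\prec S$, then for some $D$ there is an isomorphism $R^D\to S^D$ that is the identity on $R$. This is the ultrapower theorem with constants naming the elements of $R$.

From topology we use the Urysohn, Tietze and Stone–Weierstrass theorems. We also use the Gelfand–Kolmogorov theorem: for compacta, every ring isomorphism $C(Y)\to C(X)$ is composition with a homeomorphism $X\to Y$ [5].

### Hulls

Every ring whose hull we take is obtained from rings $C(X)$ by forming ultraproducts and elementary subrings. Its elements have a *size* $\|a\|\in[0,\infty]$. This is the supremum norm in $C(X)$, the limit $\lim_D\|a_i\|$ in an ultraproduct, and the inherited size in a subring. The *hull* of such a ring $R$ is the normed ring

$$H(R)=\{a:\|a\|<\infty\}\,/\,\{a:\|a\|=0\}.$$

Thus $H(C(X))=C(X)$, and size-preserving embeddings induce isometric embeddings of hulls. We need three routine facts.

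**(H1)** *The size of an element is determined by its type.*

For positive integers $m,k$, let $\sigma_{m,k}(x)$ say that $m^2-k^2x^2$ is a square. The implications

$$\|a\|<m/k\ \Longrightarrow\ R\models\sigma_{m,k}(a)\ \Longrightarrow\ \|a\|\le m/k$$

hold in $C(X)$ and pass to ultraproducts and elementary subrings. So $\|a\|=\inf\{m/k:R\models\sigma_{m,k}(a)\}$, where $\inf\emptyset=\infty$.

**(H2)** *$H(\prod_DR_i)$ is the ring of bounded families $(a_i)\in\prod_iH(R_i)$, modulo those with $\lim_D\|a_i\|=0$. In particular, it depends only on the normed rings $H(R_i)$.*

Indeed, every element of finite size in $\prod_DR_i$ has a bounded representative, and its size is $\lim_D\|a_i\|$.

**(H3)** *$H(C(X)^D)=C(X_D)$ isometrically, with $a\in C(X)$ corresponding to $a\circ p_X$.*

Bounded families $(a_i)$ in $C(X)$ are the same as continuous functions on $\beta(X\times I)$. Restriction to $X_D$ is surjective by Tietze's theorem. By compactness, the restriction has norm $\inf_{J\in D}\sup_{i\in J}\|a_i\|=\lim_D\|a_i\|$. Now apply (H2).

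A continuous surjection $f:X\to Y$ identifies $A=C(Y)$ with a subring of $B=C(X)$. Write $A\sqsubseteq B$ if $f$ is co-elementary. By (H3) and Gelfand–Kolmogorov, the definition becomes:

**(∗)** *$A\sqsubseteq B$ if and only if, for some $D$ and $E$, there is an isometric isomorphism $H(A^D)\to H(B^E)$ that is the identity on $A$.*

Finally, for a sequence of rings $(R_n)$, put

$$[R_n]=H\Big(\prod\nolimits_UR_n\Big),$$

and write $[R]$ when the sequence is constant. Thus $[C(X)]=C(X_U)$.

## 3. The proof

**Lemma 1.** *If $R\prec S$ and both are $\omega$-saturated, then $H(R)\prec H(S)$.*

*Proof.* Let bars denote classes in the hull. We show by induction on $\varphi$ that

$$H(R)\models\varphi(\bar a)\iff H(S)\models\varphi(\bar b)$$

whenever $a$ in $R$ and $b$ in $S$ are tuples of the same type whose entries have finite size. Taking $b=a$ then proves the lemma.

An atomic formula $P(\bar a)=0$ says that $\|P(a)\|=0$. By (H1), this depends only on the type of $a$. Connectives are immediate.

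Suppose $H(R)\models\psi(\bar a,\bar c)$. By saturation, choose $d\in S$ such that $(b,d)$ has the type of $(a,c)$. Then $d$ has finite size by (H1), and $H(S)\models\psi(\bar b,\bar d)$ by induction. The other direction is symmetric. ∎

**Lemma 2.** *If $A_n\sqsubseteq B_n$ for every $n<\omega$, then $[A_n]\prec[B_n]$.*

*Proof.* By (∗), there are ultrapowers $A_n'$ of $A_n$ and $B_n'$ of $B_n$, and isometric isomorphisms $H(A_n')\to H(B_n')$ fixing $A_n$ pointwise. By (H2), these induce an isomorphism $[A_n']\to[B_n']$ fixing $[A_n]$ pointwise.

By Łoś, $\prod_UA_n\prec\prod_UA_n'$, and both rings are $\omega$-saturated. Lemma 1 gives $[A_n]\prec[A_n']$. Likewise $[B_n]\prec[B_n']$. So a formula with parameters in $[A_n]$ has the same truth value in each of

$$[A_n]\ \prec\ [A_n']\ \cong\ [B_n']\ \succ\ [B_n].\qquad ∎$$

**Lemma 3.** *Let $A=C(Y)\subseteq B=C(X)$ come from a continuous surjection. If $[A]\prec[B]$, then $A\sqsubseteq B$.*

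*Proof.* Apply Keisler–Shelah to $[A]=C(Y_U)$ and $[B]=C(X_U)$. We get an isomorphism $[A]^D\to[B]^D$ fixing $A$ pointwise. It preserves size by (H1), so it induces an isometric isomorphism of hulls.

The rings $[A]$ and $A^U$ have the same hull, so (H2) gives

$$H([A]^D)=H((A^U)^D)=H(A^{D\otimes U}).$$

Here $D\otimes U$ is the usual product ultrafilter, consisting of the sets $W$ with $\{i:\{n:(i,n)\in W\}\in U\}\in D$. The same holds for $B$. These identifications take constant families to constant families, so (∗) applies. ∎

Lemma 3 and the constant case of Lemma 2 prove **Theorem B**. Since $\prec$ is transitive, composites of co-elementary maps are co-elementary. This reduces the last sentence of Theorem A to the general statement.

**Proof of Theorem A.** The bonding maps are surjective, so by compactness the projections are too. Regard each $A_\lambda=C(X_\lambda)$ as a subring of $A=C(X)$. Their union is a subalgebra that contains the constants and separates points. By Stone–Weierstrass, it is dense in $A$.

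For each sequence $s:\omega\to\Lambda$, put

$$M_s=[A_{s(n)}]\subseteq[A].$$

These sequences form a directed set under the pointwise order. By Lemma 2, $s\le t$ implies $M_s\prec M_t$. Moreover,

$$[A]=\bigcup_s M_s.$$

To see this, take a bounded sequence $(a_n)$ in $A$. Choose $s(n)\in\Lambda$ and $b_n\in A_{s(n)}$ with $\|a_n-b_n\|<2^{-n}$. Since $U$ is nonprincipal, $(a_n)$ and $(b_n)$ represent the same element of $[A]$, and this element lies in $M_s$.

By Tarski–Vaught, $M_s\prec[A]$ for every $s$. Taking $s$ constantly $\lambda$ gives $[A_\lambda]\prec[A]$. By Lemma 3, the projection $X\to X_\lambda$ is co-elementary. ∎

**Remark.** One cannot apply Tarski–Vaught to the rings $A_\lambda$ themselves, for two reasons. Their union is in general only dense in $A$. Also, $\sqsubseteq$ does not imply $\prec$. For example, $[0,1]_U\to[0,1]$ is co-elementary, and the coordinate function $t$ is not a zero divisor in $C([0,1])$. Yet in $C([0,1]_U)$ it annihilates the norm-one element represented by $(\max(0,1-nt))_n$. The single ultrafilter $U$ removes both obstacles.

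## 4. The sharp Löwenheim–Skolem theorem

**Theorem C** ([1, Theorem 3.1]). *Let $f:X\to Y$ be a continuous surjection of compacta. Let $\kappa$ be an infinite cardinal with $w(Y)\le\kappa\le w(X)$, where $w$ denotes weight. Then $f=hg$, where $g:X\to Z$ is co-elementary, $h:Z\to Y$ is a continuous surjection, and $w(Z)=\kappa$.*

*Proof.* Recall that $C(K)$ has density $w(K)$ for every infinite compactum $K$. Indeed, as $a$ ranges over a dense subset of $C(K)$, the sets $\{a>1/2\}$ form a base. Conversely, given a base, choose a Urysohn function for each pair of basic sets with disjoint closures. These functions generate a dense unital $\mathbb Q$-algebra.

Choose $a_\alpha\in C(X)$ for $\alpha<\kappa$, each outside the closed linear span $V_\alpha$ of its predecessors. This is possible because $X$ is infinite and $V_\alpha$ is either finite-dimensional or of density less than $\kappa$. By the classical downward Löwenheim–Skolem theorem, there is $R\prec C(X)$ of cardinality $\kappa$ containing every $a_\alpha$ and a dense subset of $C(Y)$.

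Let $g:X\to Z\subseteq\mathbb R^R$ be the evaluation map onto its image. The ring $R$ contains the rational constants, so Stone–Weierstrass identifies its closure with $C(Z)$. This closure contains $C(Y)$. Hence $f$ is constant on the fibres of the quotient map $g$, and $f=hg$ for a continuous surjection $h$.

Since $R$ is dense in $C(Z)$, approximation within $2^{-n}$ gives $[C(Z)]=[R]$. Since $R^U\prec C(X)^U$, Lemma 1 gives $[R]\prec[C(X)]$. By Lemma 3, $g$ is co-elementary.

Finally, $C(Z)$ is infinite-dimensional, so $\aleph_0\le w(Z)\le|R|=\kappa$. For each $k\ge1$, the $a_\alpha$ with $\operatorname{dist}(a_\alpha,V_\alpha)>1/k$ are pairwise more than $1/k$ apart, so there are at most $w(Z)$ of them. Every $a_\alpha$ is counted for some $k$. Therefore $\kappa\le\aleph_0\cdot w(Z)=w(Z)$. ∎
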